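\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\dbrac}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title[All iterates of the stack-sort operator]
{Describing and computing all iterates of the stack-sort operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Permutations, Sorting, Complexity, Congruences}

\begin{abstract}
We label the entries of a permutation by an insertion rule and show that the
labels describe the outcome of any number of passes through a stack. We use
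this to compute any iterate of the stack-sort operator, and the number of
passes needed to sort, in time $O(n\log^2 n)$, whereas performing the passes
takes quadratic time. Both problems are also in NC. In contrast, sortability is
P-complete for every periodic sequence of passes that reads from both ends,
revstack sort included. The labels also give congruences for the number of
West-$t$-stack-sortable permutations of length $n$. For every $t$ this number
is even when $2\le n\le 2^t$ and odd when $n=2^t+1$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We regard a \emph{permutation} as a word of distinct numbers, called its
\emph{entries}, of which only the relative order matters. A permutation of
length $n$ has $n+1$ \emph{gaps}, the places where a new entry can be put. We
write $\id$ for the increasing permutation, $\rev$ for reversal, and
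$\dbrac{a,b}$ for $\{a,a+1,\dots,b\}$.

The \emph{stack-sort operator} $S$ reads a permutation from left to right. Each
entry first pops all smaller entries from a stack to the output and is then
pushed. At the end the stack is emptied. For example,
\begin{equation}\label{eq:orbit}
362451\mapsto 324156\mapsto 231456\mapsto 213456\mapsto 123456 .
\end{equation}
A permutation $\pi$ is \emph{West-$t$-stack-sortable} if $S^t(\pi)=\id$, and
the least such $t$ is its \emph{depth}. Let $W_t(n)$ be the number of
West-$t$-stack-sortable permutations of length $n$.

These permutations were described by forbidden patterns for $t=1$ by
Knuth~\cite{K1}, for $t=2$ by West~\cite{W}, and for $t=3$ by
\'Ulfarsson~\cite{U}. Each step required a more general kind of pattern. For
general $t$ there is a description by subsequences due to Xu~\cite{X}, and one
by first-order sentences due to Albert, Bouvel and F\'eray~\cite{ABF}. Both are
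obtained by undoing one pass at a time. Closest to the present paper is the
work of Zhang~\cite{Z1,Z2}, who records the orbit of a permutation ending in
its least entry in a tableau and counts the permutations with a given tableau
by a hook product. As far as we know, none of these descriptions has given a
faster way of finding $S^t(\pi)$, or the depth, than performing the passes.
For the depth that takes quadratic time even on average, since the average
depth is of order $n$~\cite{W,D2,Z2}.

For bubble sort there is a classical shortcut: $t$ passes subtract $t$ from
each entry of the inversion table, stopping at zero~\cite[\S5.2.2]{K3}. We show
that stack-sorting has a shortcut too, and determine when it survives the
addition of reversals.
\begin{enumerate}
\item One labelling of $\pi$, which does not depend on $t$, gives the order of
every pair of entries after any number of passes
(Theorem~\ref{thm:describe}).
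\item Any iterate $S^t(\pi)$, and the depth, can be computed in time
$O(n\log^2n)$, or in parallel time $O(\log^2 n)$. If the passes follow a
periodic sequence that reads from both ends, then sortability is P-complete
(Theorem~\ref{thm:dichotomy}). Such compositions of $S$ and $\rev$ were studied
by Albert and Bouvel~\cite{AB} and by Dukes~\cite{Du}.
\item For every $t$, the least $n>1$ for which $W_t(n)$ is odd is $2^t+1$.
Moreover $r!$ divides $W_t(n)$ whenever $r\le n\le 2^{\lfloor t/r\rfloor}$
(Theorem~\ref{thm:parity}).
\end{enumerate}
The last item concerns a problem of B\'ona~\cite{EV}, who asked for which $t$
and $n$ the number $W_t(n)$ is odd. We do not solve that problem for all $n$,
and the enumeration itself remains open for $t\ge4$.

The labels are introduced in the next section.

\section{Labelled permutations}

\subsection{Schedules}
Let $\Sb=\rev\circ S\circ\rev$ be the mirror image of $S$. A \emph{schedule} is
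a sequence $P_1,P_2,\dots$ of \emph{passes}, each equal to $S$ or $\Sb$. We put
\[
\pi^{(t)}=P_t\circ\dots\circ P_1(\pi).
\]
The \emph{standard schedule} is $S,S,S,\dots$. The schedule $S,\Sb,S,\Sb,\dots$
corresponds to \emph{revstack sort} $S\circ\rev$, since for odd $t$ it gives
$\pi^{(t)}=(S\circ\rev)^t(\rev\,\pi)$.

\subsection{Labels}
We build a permutation by inserting its entries from the largest to the
smallest, and keep a label on each entry. For $362451$ and the standard
schedule the labels develop as follows.
\[
\begin{array}{r|cccccc}
 &3&6&2&4&5&1\\ \hline
\text{insert }6& &1& & & & \\
\text{insert }5& &1& & &1& \\
\text{insert }4& &1& &1&2& \\
\text{insert }3&1&2& &1&3& \\
\text{insert }2&1&2&1&2&4& \\
\text{insert }1&1&2&1&2&4&1
\end{array}
\]
Each new entry looks to its right and raises every label that is larger than
all the labels in front of it. The general rule is this.

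\begin{definition}
An entry is a \emph{record} from a gap if its label is strictly larger than
the label of every entry between it and the gap. When a new smallest entry is
inserted in a gap it receives the label $1$, and the following labels are
simultaneously raised by one:
\begin{enumerate}
\item each label $k$ of a record to the right of the gap with $P_k=S$;
\item each label $k$ of a record to the left of the gap with $P_k=\Sb$.
\end{enumerate}
For entries $x<y$ of $\pi$, let $c(x,y)$ be the largest label between the
positions of $x$ and $y$ just before $y$ is inserted, or $0$ if there is none.
\end{definition}

When we index labels by positions in $\pi$, a position whose entry has not yet
been inserted has label $0$ and is never a record. Labels never decrease.

\subsection{Shields and blocks}
In this subsection the schedule is standard. The label at a position is then
independent of everything to its right. A large label also shields what follows
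it from everything to its left.

\begin{lemma}\label{lem:shield}
Let $q<z$ be positions. Suppose that at some moment the label at $q$ is at
least every label in $\dbrac{q+1,z}$. Then at that moment the labels in
$\dbrac{q+1,z}$ are the same as if the entries in positions $\dbrac{1,q}$ had
been left out.
\end{lemma}

\begin{proof}
Suppose that at an earlier moment some position in $\dbrac{q+1,z}$ had a larger
label than $q$, and let $j$ be the first such position. If the next insertion
raises the label at $q$, because it takes place at $q$ or has $q$ as a record,
then $j$ is a record and is raised too. So the situation persists forever,
contrary to the hypothesis. Hence the label at $q$ has always been at least
every label in $\dbrac{q+1,z}$, and no insertion in $\dbrac{1,q}$ has had a
record in that interval.
\end{proof}

Call an entry a \emph{leader} if its label is at least every label to its
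right. Cutting after each leader divides the inserted entries into
\emph{blocks}. The \emph{level} of a block is the label of its leader, and its
\emph{size} is its number of entries. Levels weakly decrease from left to
right, and the leader has the strictly largest label in its block. An insertion
immediately to the left of an entry of a block is a \emph{hit} on that block.

\begin{lemma}\label{lem:blocks}
An insertion at the right end creates a block of level $1$ and size $1$. A hit
on a block of level $\ell$ fuses that block, the new entry, and all blocks of
level $\ell$ to its left into one block of level $\ell+1$, led by the leader of
the block that was hit. In both cases the other blocks are unchanged.
\end{lemma}

\begin{proof}
The first statement is clear. In a hit the leader is a record and nothing
beyond it is a record. Its label becomes $\ell+1$, while the new entry and the
rest of the block have labels at most $\ell$. A leader further left remains a
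leader exactly when its label exceeds $\ell$, and no new leaders appear.
\end{proof}

\section{Describing West-$t$-stack-sortable permutations}

We begin with the familiar effect of one pass on two entries, which also
underlies the preimage method of~\cite{U}.

\begin{lemma}\label{lem:pair}
Let $x<y$ be entries of a permutation. If an entry larger than $y$ lies between
them, then $S$ and $\Sb$ both preserve their order. Otherwise $S$ puts $x$ to
the left of $y$, and $\Sb$ puts $x$ to the right of $y$.
\end{lemma}

\begin{proof}
By symmetry we need only consider $S$. If $x$ comes first, it has left the
stack by the time $y$ is pushed. If $y$ comes first, it leaves before $x$
arrives exactly when an entry larger than $y$ lies between them. Otherwise $x$
is pushed above $y$ and leaves first.
\end{proof}

It follows that a pass commutes with restriction to any set of entries that
contains all entries above its second smallest member. We use this without
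further mention.

Let $g$ be a gap of a permutation $\sigma$. Put a \emph{test entry}, smaller
than all entries of $\sigma$, in $g$. After $t$ passes it lies in a gap of
$\sigma^{(t)}$, which we call $g^{(t)}$. Since $g^{(t)}$ determines
$g^{(t+1)}$, gaps that have met stay together. Let $\mu(g,h)$ be the least
$t\ge0$ with $g^{(t)}=h^{(t)}$, or $\infty$ if there is none.

\begin{lemma}\label{lem:two}
Put entries $x<y$, both smaller than all entries of $\sigma$, in gaps $h$ and
$g$ of $\sigma$, in either order if $h=g$. If $t\le\mu(g,h)$, then they are in
their original order after $t$ passes. If $t>\mu(g,h)$, then $x$ is to the left
of $y$ after $t$ passes if and only if $P_t=S$.
\end{lemma}

\begin{proof}
At the start of pass $t$ there is a larger entry between $x$ and $y$ exactly
when $g^{(t-1)}\ne h^{(t-1)}$, that is, when $t\le\mu(g,h)$. Now apply
Lemma~\ref{lem:pair}.
\end{proof}

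\begin{proposition}\label{prop:meet}
The number $\mu(g,h)$ is the largest label of $\sigma$ between $g$ and $h$, or
$0$ if $g=h$.
\end{proposition}

\begin{proof}
Under $S$, a test entry is output right after the entries that were popped
before it arrived. So $g\mapsto g^{(1)}$ is weakly order preserving, and by
symmetry the same holds under $\Sb$. Two gaps have therefore met exactly when
all pairs of neighbouring gaps between them have met. It remains to show that
the two gaps next to an entry meet at the time given by its label.

We use induction on the length. Let $\sigma'$ be obtained from $\sigma$ by
inserting a new smallest entry $y$. The place of a test entry in
$\sigma'^{(t)}$ is determined by its gap in $\sigma^{(t)}$ and by the side of
$y$ on which it lies. The two gaps next to $y$ lie in the same gap of $\sigma$,
so they meet at time $1$ by Lemma~\ref{lem:two}.

Now take an entry to the right of $y$. Let $\ell$ be its label in $\sigma$, and
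let $c$ be the largest label of $\sigma$ between it and $y$, or $0$ if there is
none. By induction, test entries on its two sides lie in the same gap of
$\sigma^{(t)}$ exactly when $t\ge\ell$. By Lemma~\ref{lem:two}, the nearer one
is to the right of $y$ for $t\le c$, and the farther one for
$t\le\max(c,\ell)$. After that each lies on the side prescribed by $P_t$. For
$t\ge\ell$ they are thus on opposite sides of $y$ exactly when
\[
t=\ell>c\quad\text{and}\quad P_\ell=S .
\]
So the two gaps meet at time $\ell+1$ if the entry is a record and $P_\ell=S$,
and at time $\ell$ otherwise. This is its label in $\sigma'$. Entries to the
left of $y$ are treated symmetrically.
\end{proof}

We apply Lemma~\ref{lem:two} and Proposition~\ref{prop:meet} with $\sigma$
consisting of the entries of $\pi$ larger than $y$, and obtain all iterates at
once.

\begin{theorem}\label{thm:describe}
Fix any schedule and let $x<y$ be entries of $\pi$. If $t\le c(x,y)$, then $x$
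and $y$ are in the same order in $\pi^{(t)}$ as in $\pi$. If $t>c(x,y)$, then
$x$ is to the left of $y$ in $\pi^{(t)}$ if and only if $P_t=S$.
\end{theorem}

\begin{corollary}\label{cor:sortable}
A permutation is West-$t$-stack-sortable if and only if, under the standard
schedule, none of its entries is inserted to the right of a label larger than
$t$.
\end{corollary}

\begin{proof}
By the theorem, $S^t(\pi)=\id$ if and only if $c(x,y)+1\le t$ whenever $y>x$
lies to the left of $x$. Fix $x$. Before $x$ is inserted, the labels to its
left are changed only by inserting such a $y$. That insertion changes only
labels from $y$ onwards, and makes the largest of them before $x$ equal to
$c(x,y)+1$. So the largest label to the left of $x$, when $x$ is inserted, is
the maximum of the numbers $c(x,y)+1$.
\end{proof}

In the example the entry $1$ is inserted to the right of the label $4$, in
agreement with~\eqref{eq:orbit}. For $t=1$ we recover Knuth's theorem, since
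there is a label larger than $1$ to the left of $x$ exactly when the larger
entries to the left of $x$ are not decreasing, that is, when $x$ ends an
occurrence of $231$.

\section{Computing the iterates}

Running times refer to a random access machine with words of $O(\log n)$ bits.
For the classes NC and P we refer to~\cite{GHR}. In the first two subsections
the schedule is standard.

\subsection{A sequential algorithm}
The labels can be raised a quadratic number of times, so we raise them lazily
in a segment tree. The only unusual point is that a postponed update can be
handed to just one child of a node.

A \emph{record of an interval} of positions is a record from the gap at its
left end. For $c,k\ge0$, the \emph{command} $(c,k)$ adds $k$ to each record of
the interval whose label exceeds $c$. A command does not change the set of
records. It adds $k$ to the largest label if that label exceeds $c$, and
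otherwise does nothing.

\begin{lemma}\label{lem:split}
Let an interval be cut into a left part $L$ and a right part $R$, and suppose
the largest label $m$ in $L$ is known. In time $O(p+1)$, a list of $p$ commands
on the interval can be replaced by lists on $L$ and on $R$ that have the same
effect and total length $p+1$.
\end{lemma}

\begin{proof}
Set $K=0$ and read the commands $(c,k)$ in order.
\begin{enumerate}
\item If $c<m+K$, send $(c,k)$ to $L$ and add $k$ to $K$.
\item If $c\ge m+K$, send $(c-K,k)$ to $R$.
\end{enumerate}
At the end send $(m,K)$ to $R$.

The records of the whole interval are the records of $L$ together with the set
$X$ of records of $R$ whose initial label exceeds $m$. At each step the largest
label of $L$ is $m+K$, and the true labels in $X$ are larger. A command of the
first kind therefore acts on $L$ as $(c,k)$ and adds $k$ to all of $X$. We
postpone the latter addition, so the stored labels in $X$ are too small by $K$.
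A command of the second kind does not affect $L$, and its threshold for the
stored labels in $X$ is $c-K$. Since $c-K\ge m$, the command sent to $R$
affects nothing outside $X$. The final command performs the postponed
additions.
\end{proof}

\begin{proposition}\label{prop:seq}
Given $\pi$ of length $n$ and any $t$, both $S^t(\pi)$ and the depth of $\pi$
can be computed in time $O(n\log^2n)$.
\end{proposition}

\begin{proof}
We may assume $1\le t\le n$. Take a balanced binary tree whose leaves are the
positions. Each leaf stores a number, and each other node stores a list of
commands on its interval. The true labels are obtained by executing all lists,
those of children before those of parents. Each node also stores the largest
label that its interval would have if its own list and the lists below it were
executed. Sending a command to a node means appending it to the list, or
executing it if the node is a leaf, and updating this maximum. That takes
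constant time. To \emph{flush} a node is to pass its list to its children by
Lemma~\ref{lem:split}.

To insert the entry $y$ at position $i$, flush the nodes on the path from the
root to $i$, in this order. The $O(\log n)$ nodes hanging off the path now
store true maxima. Those on the left give the largest label to the left of $i$.
By Corollary~\ref{cor:sortable}, the largest number found in this way is the
depth.

Next find the first position $\rho(y)>i$ whose label is at least $t$, putting
$\rho(y)=\infty$ if there is none. For this, take the first node hanging on the
right whose maximum is at least $t$ and descend from it, flushing on the way.

Finally send $(c,1)$ to each node hanging on the right, where $c$ is the largest
old maximum among the hanging nodes between it and $i$, or $0$ if there are
none. Set the leaf $i$ to $1$ and recompute the maxima along the path.

In total there are $O(n\log n)$ flushes and $O(n\log n)$ commands sent
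directly. A flush creates one command and moves the others one level down. So
there are $O(n\log n)$ commands, each moved $O(\log n)$ times, and the total
time is $O(n\log^2n)$.

By Theorem~\ref{thm:describe}, an entry $y>x$ precedes $x$ in $S^t(\pi)$
exactly when $\rho(y)$ is smaller than the position of $x$ in $\pi$. Going
through the entries in decreasing order, we count these $y$ for every $x$ with
a balanced search tree. This gives the inversion table of $S^t(\pi)$, and from
it $S^t(\pi)$, in time $O(n\log n)$.
\end{proof}

\subsection{A parallel algorithm}
Both the passes and the insertions appear to be sequential by nature.
Lemma~\ref{lem:shield} allows us to divide the work by position instead.

\begin{proposition}\label{prop:par}
All iterates $S^t(\pi)$, and the depth of $\pi$, can be computed in time
$O(\log^2n)$ on a parallel random access machine with polynomially many
processors.
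\end{proposition}

\begin{proof}
For positions $a\le z$ and $\tau\in\dbrac{0,n}$, insert those of the $\tau$
largest entries of $\pi$ that lie in $\dbrac{a,n}$, and let $w(a,z,\tau)$ be
the resulting label at $z$. By Theorem~\ref{thm:describe} it is enough to find
all these numbers. They are immediate for $z=a$. We assume that they are known
for $z-a<h$ and find them for $z-a<2h$ in parallel time $O(\log n)$.

Fix $a,z$ with $h\le z-a<2h$, and consider the insertions in $\dbrac{a,z}$. Put
$J=\dbrac{a+h,z}$. The \emph{state} at time $\tau$ is \emph{empty} if nothing
has been inserted in $J$. Otherwise it is $(q,\ell)$, where $\ell$ is the
largest label in $J$ and $q$ is the first position of $J$ with that label. By
Lemma~\ref{lem:shield}, the label at $j\in\dbrac{q+1,z}$ is then the known
number $w(q+1,j,\tau)$. In particular the state determines $w(a,z,\tau)$.

Let the next entry be at position $i$. If $i\notin\dbrac{a,z}$, the state does
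not change. The empty state becomes $(i,1)$ if $i\in J$, and otherwise stays
empty. Two cases remain for a state $(q,\ell)$.
\begin{enumerate}
\item Suppose $a\le i<q$. If $w(a,j,\tau)<\ell$ for all $i<j<a+h$, then $q$ is
a record and the new state is $(q,\ell+1)$. Otherwise $i\notin J$ and $J$
contains no record, so the state does not change.
\item Suppose $q<i\le z$. The labels up to $q$ do not change, and the label at
$j\in\dbrac{q+1,z}$ becomes $w(q+1,j,\tau+1)$. The new state can be read off
from these numbers.
\end{enumerate}
Thus each of the $n$ steps is a map on a set of $O(n^2)$ states, and all these
maps can be tabulated from known numbers in parallel time $O(\log n)$. Repeated
doubling gives their initial compositions, and hence the states at all times,
in parallel time $O(\log n)$.
\end{proof}

\subsection{Reading from both ends}
We now fix a periodic schedule containing both $S$ and $\Sb$, and show that its
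labels can evaluate a circuit. Reversing the input exchanges the roles of $S$
and $\Sb$, so we may assume that $P_1=S$.

Divide the positive integers into \emph{runs}, the maximal intervals on which
$k\mapsto P_k$ is constant. Let $f(h)$ be the first element of the $h$-th run,
and let $b$ be the greatest length of a run. The pass is $S$ on the odd runs
and $\Sb$ on the even runs.

Start with a decreasing permutation of length $m$. Call its entries the
\emph{registers} $1,\dots,m$ from left to right, and number its gaps
$0,\dots,m$. A register with label $f(h)$ has \emph{height} $h$. Initially all
heights are $1$. A \emph{burst} at $j$ inserts $b$ new smallest entries, each
immediately to the left of register $j+1$, or at the right end if $j=m$.

\begin{lemma}\label{lem:burst}
After any sequence of bursts each register $i$ has a height $h_i$, and every
other entry has label $1$. A further burst at $j$ adds one to $h_i$ if
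\begin{enumerate}
\item $i>j$, and $h_i$ is odd and larger than each of $h_{j+1},\dots,h_{i-1}$;
or
\item $i\le j$, and $h_i$ is even and larger than each of $h_{i+1},\dots,h_j$.
\end{enumerate}
It changes no other register.
\end{lemma}

\begin{proof}
Since $P_1=S$, a label $1$ is raised only by an insertion immediately to its
left. This happens only to registers, so the other entries keep the label $1$.
They can hide a register only if it has label $1$. Such a register is either to
the left of the insertion, and would not be raised anyway, or is already hidden
by register $j+1$. We may therefore ignore the other entries.

A register satisfying (1) or (2) is raised by each insertion until it reaches
$f(h_i+1)$, where the pass changes and it stops. It remains a record until
then. Indeed, a nearer register has smaller height, and if it moves at all then
it has the same parity, so it stays below $f(h_i)$. Every other register either
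has the wrong parity or is hidden throughout.
\end{proof}

A \emph{sweep} consists of bursts at $0,1,\dots,m,m-1,\dots,0$. For a given
register these form three phases: bursts on its left, on its right, and on its
left again. Each phase includes a burst in a gap next to the register. By
Lemma~\ref{lem:burst}, a phase on the left adds one to an odd height and fixes
an even one, and a phase on the right does the opposite. So a sweep adds $2$ to
each even height and $3$ to each odd height.

We begin with one sweep, making all heights $4$, and then use two kinds of
\emph{instructions}.
\begin{itemize}
\item $\mathrm{Inc}(i)$ is a sweep in which the first burst at $i$ is followed
by extra bursts at $i-1$ and $i$. Register $i$ now has five phases and gains
$4$. The others still have three phases and gain $2$.
\item $\mathrm{Rec}(j)$ is a burst at $j$ followed by a sweep. The registers
moved by that burst gain $4$ in total, and the others gain $2$.
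\end{itemize}
All heights are even between instructions. After $N$ instructions write
\[
h_i=4+2N+2a_i .
\]
Initially all $a_i$ are $0$. The instruction $\mathrm{Inc}(i)$ adds one to
$a_i$, and $\mathrm{Rec}(j)$ adds one to each $a_i$ with $i\le j$ that is
larger than all of $a_{i+1},\dots,a_j$.

\begin{proposition}\label{prop:hard}
For the fixed schedule, it is P-complete under logarithmic space reductions to
decide, given $\pi$ and $t$, whether $\pi^{(t)}$ is monotone.
\end{proposition}

\begin{proof}
The problem is in P by Theorem~\ref{thm:describe}. We reduce from the
evaluation of a topologically ordered circuit of two-input NOR gates, which is
P-complete~\cite{GHR}. Number its nodes $1,\dots,m$ so that the output is node
$1$ and each gate has a smaller number than its inputs.

We maintain $a_i=\beta+v_i$, where $\beta$ is known to the reduction and
$v_i\in\{0,1,2\}$. An evaluated node $i$ will be true if and only if $v_i=2$.
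We start with $\beta=0$ and apply $\mathrm{Inc}$ twice to each true input.

For $i<j$ and $d\in\{1,2\}$ we can carry out the following \emph{test}: add one
to $v_i$ if $v_i+d>v_j$. First apply $\mathrm{Inc}(j)$ three times and
$\mathrm{Inc}(i)$ exactly $3+d$ times. Now $a_j$ exceeds $a_k$ for all
$k\ne i,j$. Next apply $\mathrm{Rec}(j)$. It raises $a_j$, raises $a_i$ exactly
when $v_i+d>v_j$, and does nothing else. Finally apply $\mathrm{Inc}(j)$ once,
$\mathrm{Inc}(i)$ exactly $2-d$ times, and $\mathrm{Inc}(k)$ five times for
each other $k$, and replace $\beta$ by $\beta+5$.

Evaluate the gates in decreasing order. For a gate $i$ with inputs $j$ and $j'$
we start with $v_i=0$, test against $j$ with $d=2$, and then test against $j'$
with $d=1$. We end with $v_i=2$ exactly when $v_j<2$ and $v_{j'}<2$, as
required.

At the end apply $\mathrm{Inc}(1)$ twice, so that $a_1=\beta+2+v_1$ and all
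other $a_i$ are at most $\beta+2$. Let $N$ be the total number of instructions
and put
\[
H=4+2N+2(\beta+3),\qquad t=f(H+1).
\]
Then $P_t=S$. If the output is false, all labels are smaller than $t$. If it is
true, register $1$ has label $f(H+2)>t$. Complete $\pi$ by inserting a new
smallest entry $y$ at the left end, and then a smaller entry $x$ at the right
end.

If the output is false, then $c(x',y')<t$ for all pairs $x'<y'$, so
$\pi^{(t)}=\id$ by Theorem~\ref{thm:describe}. If it is true, then $c(x,y)>t$,
so $y$ precedes $x$ in $\pi^{(t)}$. As $\pi^{(t)}$ ends in its largest entry,
it is not monotone.

The list of bursts has polynomial length and does not depend on the values of
the gates. It can be generated with a bounded number of counters, and so can
$\pi$, in which each gap holds the entries of its bursts in order of insertion.
This is a logarithmic space reduction from the complement of the circuit
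problem, and P is closed under complement.
\end{proof}

Propositions~\ref{prop:seq}, \ref{prop:par} and~\ref{prop:hard}, together with
their mirror images, cover all periodic schedules.

\begin{theorem}\label{thm:dichotomy}
Fix a periodic schedule, and let the input be a permutation $\pi$ of length $n$
and a number $t$.
\begin{enumerate}
\item If the schedule is constant, then $\pi^{(t)}$ and the number of passes
needed to sort $\pi$ can be computed in time $O(n\log^2n)$, and also in NC. In
particular this holds for West-$t$-stack-sortability.
\item Otherwise it is P-complete to decide whether $\pi^{(t)}$ is monotone. In
particular it is P-complete to decide whether $t$ rounds of revstack sort will
sort a given permutation.
\end{enumerate}
\end{theorem}

\section{Counting West-$t$-stack-sortable permutations modulo an integer}

The numbers $W_1(n)$ are the Catalan numbers. Zeilberger~\cite{Ze} proved a
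product formula for $W_2(n)$, and Defant~\cite{D1} found a polynomial time
algorithm for $W_3(n)$. For general $t$, B\'ona's symmetry theorem for
descents~\cite{B} shows that $W_t(n)$ is even when $n\ge2$ is even. After
$n=1$, the first odd values for $t=1,2,3$ are
\[
W_1(3)=5,\qquad W_2(5)=91,\qquad W_3(9)=137901 .
\]
We show that the pattern $3,5,9$ continues. Throughout this section $t\ge1$ is
fixed and the schedule is standard.

The \emph{code} of a permutation of length $n$ is the word $u=u_1\dotsm u_n$,
where $u_k$ is the largest label to the right of the $k$-th largest entry just
before it is inserted, or $0$ if there is none. The largest label after
$k\ge1$ insertions is $1+\max(u_1,\dots,u_k)$. Call a word \emph{high} if it
has a letter that is at least $t$. Let $A(u)$ be the number of permutations
with code $u$, and let $e(u)$ be the number of high prefixes of $u$.

We first build permutations from left to right, which removes sortability from
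the problem.

\begin{proposition}\label{prop:reduce}
Suppose $q$ divides $A(u)$ for every high word $u$ of length less than $N$.
Then, modulo $q$, we have $W_t(n)\equiv n!$ for $n\le N$, and
\[
W_t(N+1)\equiv (N+1)!-\sum_{|u|=N}e(u)A(u).
\]
\end{proposition}

\begin{proof}
Let $\sigma$ have code $u$. Form $\sigma'$ by appending a last entry $x$ that
is smaller than exactly $k$ entries of $\sigma$. The labels of the old entries
are unaffected. The code of $\sigma'$ begins with $u_1\dotsm u_k0$. For $j>k$,
suppose that $x$ has label $\ell$ when the $j$-th largest old entry is
inserted. Then the next letter of the code is $\max(u_j,\ell)$, and $\ell$ is
raised if and only if $\ell>u_j$. So the code $u'$ of $\sigma'$ depends only on
the pair $(u,k)$. By Corollary~\ref{cor:sortable}, $\sigma'$ is
West-$t$-stack-sortable if and only if $\sigma$ is and $u_1\dotsm u_k$ is not
high.

Let $B(u)$ count the West-$t$-stack-sortable permutations with code $u$. Then
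$A(u')$ is the sum of $A(u)$ over the pairs $(u,k)$ that give $u'$. Likewise
$B(u')$ is the sum of $B(u)$ over the same pairs, omitting those where
$u_1\dotsm u_k$ is high. If $|u|<N$, every omitted pair has $A(u)\equiv0$. By
induction $B(u)\equiv A(u)$ for $|u|\le N$, which gives the first claim. The
second follows from
\[
W_t(N+1)=\sum_{|u|=N}\bigl(N+1-e(u)\bigr)B(u).\qedhere
\]
\end{proof}

To study $A(u)$ we return to building permutations from the top down. A
\emph{history} records, for each insertion, that it is at the right end or
which block it hits. By Lemma~\ref{lem:blocks} a history determines the levels
and sizes of the blocks at all times. It also determines the code, since an
insertion at the right end gives the letter $0$ and a hit at level $\ell$ gives
the letter $\ell$.

A block of size $s$ can be hit in $s$ ways. The number of permutations with a
given history is therefore its \emph{weight}, the product of the sizes of the
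blocks at the moments when they are hit. This is a form of Zhang's hook
product~\cite{Z1}. The number $A(u)$ is the total weight of the histories with
code $u$.

\begin{lemma}\label{lem:factorial}
In a history whose weight is not divisible by $r!$, every block of level
greater than $kr$ has size at least $2^k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Take a block of level
greater than $(k+1)r$. The block of its leader was hit at each of the levels
$kr+1,\dots,(k+1)r$. If none of these hits fused it with another block, its
sizes at those moments would be $r$ consecutive integers, whose product is
divisible by $r!$. So one of the hits fused at least two blocks of level
greater than $kr$, each of size at least $2^k$.
\end{proof}

For $r=2$ we can be exact. Let $\mathcal B_t$ be the set of words that have
$2^{t-1-\ell}$ copies of each letter $\ell\in\dbrac{0,t-1}$, and in which every
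prefix satisfies
\begin{equation}\label{eq:ballot}
\#(\ell-1)\ge 2\,\#(\ell)\qquad\text{for }1\le\ell\le t-1 .
\end{equation}
Here $\#(\ell)$ is the number of copies of $\ell$ in the prefix. For example,
$\mathcal B_3=\{0000112,\,0001012,\,0010012\}$.

\begin{lemma}\label{lem:odd}
A history with odd weight and high code has length at least $2^t$. Those of
length exactly $2^t$ correspond bijectively, through their codes, to the words
of $\mathcal B_t$ followed by the letter $t$.
\end{lemma}

\begin{proof}
If the weight is odd, only blocks of odd size are hit. A hit adds one entry, so
it can produce a block of odd size only by fusing at least two blocks of odd
size. By induction, a block of odd size and level $\ell$ has size at least
$2^\ell-1$. For $\ell>1$, equality requires that it was made from exactly two
blocks, each of size $2^{\ell-1}-1$.

A high code requires a hit at level at least $t$, so the length is at least
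$2^t$. If the length is $2^t$, then this hit is the last step, and it is on a
block of level $t$ containing all $2^t-1$ earlier entries. By the case of
equality, each earlier hit fused exactly two blocks, so it was on the second
block from the left of its level. The history is thus determined by its code.

Conversely, if every hit is on the second block of its level, then all blocks
of level $\ell$ have the odd size $2^\ell-1$, and there are
$\#(\ell-1)-2\,\#(\ell)$ of them. Such a sequence of steps is possible, and
ends in a single block of level $t$, exactly when its code is in
$\mathcal B_t$.
\end{proof}

The next proof uses the swapping involution familiar from the study of
sign-balanced posets~\cite{St}.

\begin{lemma}\label{lem:B}
The number of words in $\mathcal B_t$ is odd.
\end{lemma}

\begin{proof}
We have $\mathcal B_1=\{0\}$. For $t>1$, cut a word of $\mathcal B_t$ into
consecutive pairs, leaving the last letter alone. If some pair has unequal
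letters, swap the letters in the first such pair. The result is in
$\mathcal B_t$. Indeed, before that pair every difference
$\#(\ell-1)-2\,\#(\ell)$ is even. If the second letter of the pair is
$\ell\ge1$, then the difference for $\ell$ is at least $1$ before the pair,
hence at least $2$, so $\ell$ may come first.

This involution leaves only the words in which every pair has equal letters.
Such a word ends in $t-1$, the only letter with an odd number of copies.
Deleting that letter and keeping one letter of each pair gives a word of
$\mathcal B_{t-1}$. Every word of $\mathcal B_{t-1}$ arises in this way,
because the inequalities~\eqref{eq:ballot} are linear, and so hold in the
middle of an equal pair if they hold at both its ends. Hence
$|\mathcal B_t|\equiv|\mathcal B_{t-1}|\pmod 2$.
\end{proof}

\begin{theorem}\label{thm:parity}
Let $t\ge1$.
\begin{enumerate}
\item The number $W_t(n)$ is even for $2\le n\le2^t$ and odd for $n=2^t+1$.
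\item If $2\le r\le n\le2^{\lfloor t/r\rfloor}$, then $r!$ divides $W_t(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:odd}, Proposition~\ref{prop:reduce} applies with $q=2$ and
$N=2^t$. The high words of length $N$ with $A(u)$ odd are the $|\mathcal B_t|$
words in that lemma, and each has $e(u)=1$. Lemma~\ref{lem:B} now gives (1).

A history with high code has a block of level greater than $t$. By
Lemma~\ref{lem:factorial}, Proposition~\ref{prop:reduce} therefore applies with
$q=r!$ and $N=2^{\lfloor t/r\rfloor}$. This gives (2).
\end{proof}

The theorem limits how simple an algebraic solution of the enumeration problem
can be.

\begin{corollary}
Let $F(z)=\sum_{n\ge1}W_t(n)z^n$. Any nonzero polynomial $Q$ with
$Q(z,F(z))=0$ has total degree at least $2^t+1$.
\end{corollary}

\begin{proof}
The coefficients of $Q$ solve a linear system over $\mathbb Q$, so we may take
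them to be coprime integers without increasing the degree. Modulo $2$ we have
$F=z+G$, where $G$ has lowest term $z^{2^t+1}$. Reduce $Q(z,z+Y)$ modulo $2$
and divide by the largest possible power of $Y$. We get a polynomial $Q_1$, of
no larger degree, with $Q_1(z,G)=0$ and $Q_1(z,0)\ne0$. Then $z^{2^t+1}$
divides $Q_1(z,0)$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item No polynomial time algorithm for $W_t(n)$ is known for any fixed $t\ge4$.
Can at least the parity of $W_t(n)$ be found in polynomial time?

\item Is $W_t(n)$ odd for infinitely many $n$, for every $t$? For an odd prime
$p$, what is the least $n\ge p$ such that $p$ does not divide $W_t(n)$?

\item Can the depth be computed in time $O(n\log n)$, or in logarithmic space?

\item The proof of Proposition~\ref{prop:reduce} uses the fact that an entry
never affects the labels to its left. Does Theorem~\ref{thm:parity} have an
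analogue for revstack sort, where this fails?
\end{enumerate}

\end{document}
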